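# A maximum-principle proof of the rigidity of the escaping set of a Hénon map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bera and Verma proved that a holomorphic automorphism $f$ of $\mathbb C^2$ preserving the escaping set of a generalised Hénon map $H$ satisfies $f^r=L\circ H^s$, where $L$ lies in a finite cyclic group of affine maps. We give a short, elementary proof of the full theorem. It uses no covering spaces, no currents and no earlier rigidity theorem. The main step is one application of the maximum principle.

## 1. Introduction

Let
$$H=H_m\circ\dots\circ H_1,\qquad H_i(x,y)=(y,\;p_i(y)-a_ix),$$
where $a_i\ne0$ and $p_i$ is a polynomial of degree $d_i\ge2$. Put $d=d_1\cdots d_m$ and $d'=d/d_m$. We extend $H_i,p_i,a_i,d_i$ to all indices with period $m$.

Let $K^+$ and $K^-$ be the sets of points with bounded forward and backward orbit. The escaping set is $U^+=\mathbb C^2\setminus K^+$. Let $\Gamma$ be the group of holomorphic automorphisms $f$ of $\mathbb C^2$ with $f(K^+)=K^+$, or equivalently $f(U^+)=U^+$. Let $\mathcal L$ be the group of affine automorphisms preserving both $K^+$ and $K^-$. Finally, put
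$$N=\gcd\{\,d_id_{i+1}-1:\ 1\le i\le m\,\}.$$

**Theorem.**

1. *Every $f\in\Gamma$ is polynomial and preserves $K^-$. There is an integer $r\ge1$, depending only on $H$, such that every $f\in\Gamma$ satisfies $f^r=L\circ H^s$ for some $L\in\mathcal L$ and $s\in\mathbb Z$.*
2. *The group $\mathcal L$ is cyclic. Its order divides $N$, and $N$ divides $(d+d')(d-1)$.*

This contains the main theorem of Bera and Verma [BV, Theorem 1.1].

### Previous work

Polynomial automorphisms preserving $K^+$ were studied by Lamy [La] and Pal [Pa]. Bera, Pal and Verma [BPV] treated holomorphic automorphisms preserving both $K^+$ and $K^-$. Related results are due to Buzzard and Fornæss [BF] and to Cantat and Dujardin [CD]. When both sets are preserved, the two Green functions together bound the growth of $f$. The difficulty in the theorem is that the forward Green function alone gives no such bound.

I know of two proofs that overcome this difficulty.

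- Bera and Verma [BV] extend to compositions the Hubbard–Oberste-Vorth covering $\mathbb C\times(\mathbb C\setminus\overline{\mathbb D})\to U^+$ of [HO]. They compute its deck group and classify lifts of automorphisms, following Bousch [Bo]. They then exclude translations of the cover by a case analysis on $a_1\cdots a_m/d$, and conclude with [BPV].
- Mahima and Pal [MP1] give a different proof for $m=1$. It also uses the covering and the classification of lifts, followed by a normal form at infinity and earlier rigidity results. In [MP2] they find the exact order of the finite group for $m=1$.

### What is new

The contribution is the proof, specifically Section 3, which replaces the whole covering-space analysis.

Suppose $f$ preserves the forward Green function, and let $y_n$ be the successive coordinates of an orbit. Böttcher functions show that, for suitable constants $\alpha_n$, the function $y_n\circ f-\alpha_ny_n$ is very small on a large torus. The larger the torus, the faster the decay in $n$. This function is entire, so the same bound holds inside the torus. The resulting decay beats every rate that the dynamics can produce. It follows quickly that the $\alpha_n$ are roots of unity of bounded order and that they determine $f$.

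The argument also gives the bound $N$, which is attained for every choice of degrees.

The other steps adapt known arguments. Lemma 1 is the standard Böttcher construction [HO], with an error term. Lemma 2 and the growth argument in Section 4 follow [BF, BPV, CD]. The pigeonhole step in Section 4 is from [BV], where the expansion of $t\mapsto t^d$ on the unit circle is also used. All of these steps are proved below.

## 2. Preliminaries

We use the maximum norm on $\mathbb C^2$. We quote only three basic facts about Hénon maps; see [BS, §§2–3] and [HO].

**(F1)** For all large $R$, the domain $V=\{|y|>\max(|x|,R)\}$ satisfies $H_i(V)\subset V$ for all $i$, and $U^+=\bigcup_{k\ge0}H^{-k}(V)$.

**(F2)** The Green functions $G^\pm=\lim_{k\to\infty} d^{-k}\log^+\|H^{\pm k}\|$ are continuous on $\mathbb C^2$. The function $G^\pm$ vanishes on $K^\pm$, and is positive and pluriharmonic off $K^\pm$.

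**(F3)** $\max(G^+(z),G^-(z))=\log^+\|z\|+O(1)$ on $\mathbb C^2$.

We write $G=G^+$. By definition, $G\circ H=dG$.

### Normalisation

The theorem is invariant under affine conjugation. As in [FM], we may therefore assume that
$$p_n(y)=y^{d_n}+(\text{terms of degree}\le d_n-2).\tag{1}$$

To see this, let $\ell_n$ be the leading coefficient of $p_n$, and let $b_{n-1}$ be the mean of its roots. Choose an $m$-periodic sequence $\lambda_n\neq0$ with $\lambda_n=\ell_n\lambda_{n-1}^{d_n}$. This is possible because the condition $\lambda_m=\lambda_0$ just prescribes a nonzero value for $\lambda_0^{d-1}$. Put
$$S_n(x,y)=(\lambda_{n-1}x+b_{n-1},\ \lambda_ny+b_n).$$
The maps $S_n^{-1}H_nS_{n-1}$ are Hénon factors of degrees $d_n$ satisfying (1), and their composition is $S_0^{-1}HS_0$.

### Orbit coordinates and Böttcher functions

Define polynomials $y_n$ on $\mathbb C^2$ by
$$y_{-1}=x,\qquad y_0=y,\qquad y_n=p_n(y_{n-1})-a_ny_{n-2}.$$
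For $n\ge0$ put
$$F_n=(y_{n-1},y_n)=H_n\circ\dots\circ H_1,\qquad D_n=d_1\cdots d_n,\qquad U_n=F_n^{-1}(V).$$
Thus $F_{km}=H^k$ and $D_{km}=d^k$. By (F1), the open sets $V=U_0\subset U_1\subset\cdots$ exhaust $U^+$.

**Lemma 1.** *If $R$ is large enough, there are holomorphic functions $\phi_n$ on $U_n$ and a constant $C$ such that*
$$|\phi_n|=e^{D_nG}\quad\text{and}\quad \tfrac12\le|\phi_n/y_n|\le\tfrac32\qquad\text{on }U_n\quad(n\ge0),\tag{2}$$
$$\phi_n=\phi_{n-1}^{d_n}\quad\text{and}\quad|\phi_n-y_n|\le Ce^{-D_nG/2}\qquad\text{on }U_{n-1}\quad(n\ge1).\tag{3}$$

*Proof.* On $U_{j-1}$ write $y_j=y_{j-1}^{d_j}(1+\varepsilon_j)$. By (1),
$$|\varepsilon_j|\le C_0\,\frac{1+|y_{j-2}|}{|y_{j-1}|^2}\le\frac{2C_0}{R},\tag{4}$$
with $C_0$ independent of $j$ and of $R\ge1$. Take $R\ge4C_0$, so that $|\varepsilon_j|\le\frac12$. Using principal branches, define
$$\phi_n=y_n\prod_{j>n}(1+\varepsilon_j)^{D_n/D_j}\qquad\text{on }U_n.$$
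Since $\sum_{j>n}D_n/D_j\le1$, the product converges uniformly, has modulus in $[\frac12,\frac32]$, and equals $1+O(\sup_{j>n}|\varepsilon_j|)$.

The identity $\phi_n=\phi_{n-1}^{d_n}$ is immediate. Hence $D_n^{-1}\log|\phi_n|$ is independent of $n$ wherever it is defined, and it equals $\lim_k D_{km}^{-1}\log|y_{km}|=G$. This proves (2).

On $U_{n-1}$, for $j>n$, (2) and (4) give
$$|\varepsilon_j|\le C_1e^{(D_{j-2}-2D_{j-1})G}\le C_1e^{-3D_nG/2}.$$
Since $|y_n|\le2e^{D_nG}$, the estimate in (3) follows. ∎

Fix such an $R$. Note that (2) with $n=0$ gives $G=\log|y|+O(1)$ on $V$.

### Elements of $\Gamma$ rescale the Green function

**Lemma 2.** *If $f\in\Gamma$, then $G\circ f=c(f)\,G$ for a constant $c(f)>0$. Likewise, an automorphism preserving $K^-$ multiplies $G^-$ by a positive constant.*

*Proof.* The function $u=G\circ f$ is continuous, vanishes on $K^+$, and is positive and pluriharmonic on $U^+$.

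Fix $x$. Bôcher's theorem [ABR, Chapter 3] says that a positive harmonic function outside a disc equals $c\log|y|+O(1)$ as $y\to\infty$, for some $c\ge0$. So there is $c(x)\ge0$ such that
$$w=u(x,\cdot)-c(x)\,G(x,\cdot)$$
is bounded on $\mathbb C$. The function $w$ is continuous, and it is harmonic near every point where it is nonzero. Thus $|w|$ is a bounded subharmonic function on $\mathbb C$, hence constant.

The line $\{x\}\times\mathbb C$ meets $K^+$, since otherwise $G(x,\cdot)$ would be a nonconstant positive harmonic function on $\mathbb C$. Therefore $w=0$, that is, $u=c(x)G$.

On $V$, the function $c(x)=u/G$ is smooth, and pluriharmonicity of $u$ and $G$ gives
$$0=\partial_x\partial_{\bar y}u=\partial_xc\cdot\partial_{\bar y}G.$$
Since $G=\log|y|+O(1)$, the factor $\partial_{\bar y}G$ does not vanish identically on any vertical slice of $V$. So $\partial_xc=0$. As $c$ is real, it is constant, and it is positive because $u>0$ on $U^+$.

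The statement for $K^-$ follows because exchanging $x$ and $y$ conjugates $H^{-1}$ to a generalised Hénon map. ∎

Thus $c:\Gamma\to\mathbb R_{>0}$ is a homomorphism with $c(H)=d$. Its kernel is
$$\Gamma_0=\{f\in\Gamma:\ G\circ f=G\}.$$

## 3. The group $\Gamma_0$ is finite

Consider a sequence $(g_n)$ of entire functions on $\mathbb C^2$, defined for large $n$. Call it

- *moderate* if on each compact set $|g_n|\le e^{MD_n}$ for some $M$;
- *negligible* if $e^{MD_n}g_n\to0$ locally uniformly for every $M$.

Both properties are preserved by sums, by partial derivatives (Cauchy's estimates), and by shifting the index by one (as $D_n/D_{n-1}$ is bounded). A moderate sequence times a negligible one is negligible.

The sequence $(y_n)$ is moderate. Indeed, choose $B\ge1$ with $1+\|H_n(z)\|\le B(1+\|z\|)^{d_n}$ for all $n$ and $z$. Then $t_n=B(1+\|F_n\|)$ satisfies $t_n\le t_{n-1}^{d_n}$, so $t_n\le t_0^{D_n}$.

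**Lemma 3 (main lemma).** *Let $f\in\Gamma_0$. There are constants $\alpha_n$, defined for large $n$, with $|\alpha_n|=1$ and $\alpha_n=\alpha_{n-1}^{d_n}$, such that the sequence*
$$E_n=y_n\circ f-\alpha_ny_n$$
*is negligible.*

*Proof.* Fix $z_0\in V$. For large $n$ put $\alpha_n=\phi_n(f(z_0))/\phi_n(z_0)$. By Lemma 1, $|\alpha_n|=1$ and $\alpha_n=\alpha_{n-1}^{d_n}$.

Let $\rho>R$, and consider the torus $T=\{|x|=\rho,\ |y|=2\rho\}\subset V$. Choose a connected open set $W\Subset V$ containing $T$ and $z_0$. For large $n$, both $W$ and $f(W)$ lie in $U_{n-1}$. By (2), the holomorphic function $(\phi_n\circ f)/\phi_n$ has modulus one on $W$. It is therefore the constant $\alpha_n$, and so
$$E_n=(y_n-\phi_n)\circ f-\alpha_n(y_n-\phi_n)\qquad\text{on }W.$$

On $T$ we have $e^{G\circ f}=e^G\ge|y|/2=\rho$, by (2). Hence (3) gives
$$|E_n|\le2C\rho^{-D_n/2}\qquad\text{on }T,\text{ for all large }n.$$

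The function $E_n$ is entire. By the maximum principle in each variable, the same bound holds on the bidisc $\{|x|\le\rho,\ |y|\le2\rho\}$. Since $E_n$ does not depend on $\rho$, and $\rho$ is arbitrarily large, $(E_n)$ is negligible. ∎

**Proposition 4.** *The group $\Gamma_0$ embeds in the group of $N$-th roots of unity.*

*Proof.* Let $f\in\Gamma_0$, and take $\alpha_n$ and $E_n$ from Lemma 3.

*Step 1: $\alpha_{n+1}=\alpha_{n-1}$ for large $n$.* The Jacobian determinant of $F_n$ is the constant $A_n=a_1\cdots a_n$. Take Jacobian determinants in
$$F_n\circ f=(\alpha_{n-1}y_{n-1}+E_{n-1},\ \alpha_ny_n+E_n).$$
Every term containing a derivative of $E_{n-1}$ or $E_n$ is negligible, so
$$A_n\operatorname{Jac}f=\alpha_{n-1}\alpha_nA_n+(\text{negligible}).$$
The sequence $(1/A_n)$ is moderate. Hence $\theta_n=\alpha_{n-1}\alpha_n$ converges to $J=\operatorname{Jac}f(0)$, and $|J|=1$.

Since $\alpha_{n+m}=\alpha_n^d$, we have $\theta_{n+m}=\theta_n^d$, and so $J^d=J$. The derivative of $t\mapsto t^d$ at $J$ has modulus $d>1$. Therefore $|\theta_{n+m}-J|\ge|\theta_n-J|$ for large $n$. As $\theta_n\to J$, this forces $\theta_n=J$ for large $n$. The equality $\theta_{n+1}=\theta_n$ is the claim.

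*Step 2: a character.* Let $\chi(f)$ be the eventual value of $\alpha_{2n}$. For every $z\in U^+$ we have $y_n(z)\to\infty$, so
$$\chi(f)=\lim_{n\to\infty}\frac{y_{2n}(f(z))}{y_{2n}(z)}.$$
This formula shows that $\chi:\Gamma_0\to\mathbb C^*$ is a homomorphism.

For large $n$, Step 1 gives $\alpha_{n-1}=\alpha_{n+1}=\alpha_{n-1}^{d_nd_{n+1}}$. Since $\chi(f)$ is a power of $\alpha_{n-1}$, we get $\chi(f)^{d_nd_{n+1}-1}=1$ for all large $n$. Thus $\chi(f)^N=1$.

*Step 3: $\chi$ is injective.* Suppose $\chi(f)=1$. Then $\alpha_n=1$ for all large $n$. Fix $z\in\mathbb C^2$ and put
$$\Delta_n=\|F_n(f(z))-F_n(z)\|.$$
By Lemma 3, $e^{MD_n}\Delta_n\to0$ for every $M$.

Since $(y_n)$ is moderate, the points $F_n(z)$ and $F_n(f(z))$ lie in the ball of radius $e^{M_1D_n}$ about the origin, for some $M_1>0$. The maps $H_n^{-1}$ range over finitely many polynomial maps. So there is $M_2>0$ such that $H_n^{-1}$ has Lipschitz constant at most $e^{M_2D_n}$ on that ball, for all $n\ge1$. This gives $\Delta_{n-1}\le e^{M_2D_n}\Delta_n$. As $D_1+\dots+D_n\le2D_n$,
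$$\|f(z)-z\|=\Delta_0\le e^{2M_2D_n}\Delta_n\longrightarrow0.$$
Hence $f$ is the identity. ∎

## 4. Proof of the theorem

**Every $f\in\Gamma$ preserves $K^-$.** The conjugates $H^kfH^{-k}$ all have the same image under $c$, so they lie in the finite coset $f\Gamma_0$. Two of them coincide, and hence $f$ commutes with $H^k$ for some $k\ge1$. The set $K^-$ consists of the points with bounded orbit under $H^{-k}$, and $f^{\pm1}$ map bounded sets to bounded sets. Therefore $f(K^-)=K^-$.

**Every $f\in\Gamma$ is polynomial.** Lemma 2 now gives a second homomorphism $c^-:\Gamma\to\mathbb R_{>0}$, with $G^-\circ f=c^-(f)\,G^-$. By (F3),
$$\log^+\|f(z)\|=\max\big(c(f)\,G^+(z),\ c^-(f)\,G^-(z)\big)+O(1).$$
By (F3) again, the right side is at most $\max(c(f),c^-(f))\log^+\|z\|+O(1)$. At $z=(0,y)$ it is at least $c(f)\log^+|y|-O(1)$. So $f$ is polynomial by Liouville's theorem, and
$$c(f)\le\deg f\le\max\big(c(f),c^-(f)\big).\tag{5}$$

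**The groups $\Gamma_0$ and $\mathcal L$ coincide.** An element $f\in\Gamma_0$ has finite order, so $c(f)=c^-(f)=1$. By (5) it is affine, and it preserves $K^\pm$, so $f\in\mathcal L$. Conversely, if $f\in\mathcal L$, then (5) gives $c(f)\le1$ and $c(f^{-1})\le1$. Hence $f\in\Gamma_0$.

**Proof of part 1.** Suppose $c(f)>1$. Applying (5) to $f^{-1}$ gives
$$1\le\max\big(1/c(f),\,1/c^-(f)\big),$$
so $c^-(f)\le1$. Then (5) shows that $c(f)=\deg f$ is an integer.

Thus $c(\Gamma)$ is a discrete subgroup of $\mathbb R_{>0}$ containing $d$. It is generated by an integer $q\ge2$, and $d=q^r$ for some $r\ge1$. Given any $f\in\Gamma$, write $c(f)=q^s$. Then $c(f^rH^{-s})=q^{rs}d^{-s}=1$, so
$$f^r=L\circ H^s\qquad\text{with }L\in\Gamma_0=\mathcal L.$$

**Proof of part 2.** By Proposition 4, $\mathcal L=\Gamma_0$ is cyclic of order dividing $N$. Modulo $N$, any product of an even number of consecutive $d_i$ is $1$. If $m$ is even, this gives $d\equiv1$. If $m$ is odd, it gives $d'\equiv1$ and $d^2\equiv1$. In both cases $(d+d')(d-1)\equiv0\pmod N$. ∎

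### Remarks

1. Choose $g\in\Gamma$ with $c(g)=q$. Then $\Gamma=\mathcal L\rtimes\langle g\rangle$ and $(\deg g)^r=d$. In particular, $r=1$ when $d$ is not a perfect power. In general the exponent $r$ is needed, as one sees by taking $f$ to be a Hénon map and $H=f^2$.

2. The bound $N$ is attained when $p_i(y)=y^{d_i}$ for all $i$. If $\alpha^N=1$ and $L(x,y)=(\alpha^{d_1}x,\alpha y)$, induction gives $y_n\circ L=\alpha^{D_n}y_n$ for all $n\ge0$. Hence $G\circ L=G$, and $L\in\mathcal L$.
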